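\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Irrationality exponents of $q$-series]{Irrationality exponents of infinite products and partial theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be the reciprocal of an integer other than $0,\pm1$. More than fifty years ago, Bundschuh bounded the irrationality exponents of the $q$-exponential function and of the partial theta function at nonzero rational points by $7/3$ and $(3+\sqrt5)/2$. We lower both bounds at all such points. This follows from a general theorem: a bound greater than $2$ that comes from a second order recurrence with coefficients rational in $q^n$ is never sharp. For Euler's function $\prod_{n\ge1}(1-q^n)$, a separate argument lowers $7/3$ to $41\pi^2/(21\pi^2-30)=2.2828\ldots$.
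\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two classical $q$-series}
The infinite product and the partial theta function
\[
(\alpha;q)_\infty:=\prod_{j\ge0}(1-\alpha q^j),\qquad
T(\alpha;q):=\sum_{k\ge0}\alpha^kq^{\frac{k(k-1)}2}
\]
were among the first $q$-series whose values were studied arithmetically. Throughout, $q=1/b$, where $b$ is an integer with $|b|\ge2$. For nonzero rational $\alpha$, Tschakaloff \cite{Ts} proved the irrationality of the series, and Lototsky \cite{Lo} that of the product when it does not vanish.

The \emph{irrationality exponent} $\mu(\xi)$ of an irrational real number $\xi$ is the supremum of those $\nu$ for which $|\xi-p/r|\le r^{-\nu}$ has infinitely many rational solutions $p/r$. It is at least $2$, and it is unchanged by M\"obius transformations with rational coefficients. Bundschuh proved in 1969 \cite{Bu1,Bu2} and in 1974 \cite{Bu3} that
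\begin{equation}\label{eq:bund}
\mu\big((\alpha;q)_\infty\big)\le\frac73,\qquad
\mu\big(T(\alpha;q)\big)\le\frac{3+\sqrt5}2 .
\end{equation}
Both exponents are expected to equal $2$. The corresponding statement for irrational values of $E$-functions with rational coefficients at rational points is a theorem of Fischler and Rivoal \cite{FR}.

The bounds \eqref{eq:bund} have since been generalized, made explicit and reproved (see \cite{LLM,MV,Zu2}). To our knowledge, neither has been lowered for general $\alpha$. Even for Euler's function $(q;q)_\infty$, Leinonen, Leinonen and Matala-aho \cite{LLM} list $7/3$ as the record. At the special point $\alpha=q$, where $T$ is a modular theta function, Koizumi and Yokoi \cite{KY} recently obtained $18/7$.

Here we improve both bounds in \eqref{eq:bund} for all $\alpha$ and $b$. We do not reach the expected value $2$, and the gain at a general point is small. The results are as follows.
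\begin{equation}\label{eq:table}
\boxed{\begin{array}{llll}
\text{\emph{value}}&\text{\emph{bound in }}\eqref{eq:bund}&\text{\emph{new bound}}&\\[3pt]
(q;q)_\infty&2.3333\ldots&2.2828\ldots&\text{Theorem \ref{thm:euler}}\\
(-q;q)_\infty&2.3333\ldots&2.3203\ldots&\text{Theorem \ref{thm:euler}}\\
(\alpha;q)_\infty&2.3333\ldots&2.329&\text{Theorem \ref{thm:exp}}\\
T(\alpha;q)&2.6180\ldots&2.616&\text{Theorem \ref{thm:theta}}
\end{array}}
\end{equation}

\subsection{An example}
Write $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, and consider the series
\[
\sum_{k\ge n}\frac{q^{(n+1)k}}{(q;q)_k}\prod_{j=n}^{n+z-1}(q^k-q^j)=\frac{A(q)}{(q;q)_\infty}-B(q).
\]
Here $A$ and $B$ are polynomials of degree at most about $(n+z)^2/2$, while the series vanishes at $q=0$ to order about $n^2+2nz+z^2/2$. The choice $z=n$ gives the exponent $7/3$. The choice $z=3n/2$ gives only $41/16$, and so appears to be worse. However, $A$ and $B$ then have the common factor
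\[
\frac{(q;q)_{3n/2}}{(q;q)_n\prod_{n<l\le 3n/2}\Phi_l(q)},
\]
where $\Phi_l$ is the $l$th cyclotomic polynomial. Removing it gives the first line of \eqref{eq:table}. Savings of this kind are well known for other $q$-series, for instance in the work of Zudilin \cite{Zu1} on the $q$-harmonic series and in \cite{KY}.

\subsection{General points and recurrences}
For general $\alpha$ this common factor is not available. We use instead the fact that the classical linear forms satisfy a second order recurrence whose coefficients are rational functions of $q^n$. The ratio of two neighbouring forms is then the value at $x=q^n$ of a single power series $t(x)$. We approximate $t$ by a rational function whose degree is a small multiple of $n$. To first order, this second approximation gains twice as many digits as it costs. It therefore improves any bound greater than $2$, as we prove in Theorem \ref{thm:never}.

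The second approximation is not explicit, and is found with the box principle. Siegel's method, with a determinant argument for nonvanishing, has been applied to $q$-difference equations by Amou, Katsurada, Matala-aho and V\"a\"an\"anen \cite{AKV,AMV}. There it takes the place of explicit approximations. We apply it to the remainders of explicit approximations, so that the two gains add.

Section \ref{sec:tools} sets up the linear forms. In \S\ref{sec:euler} we treat the two special products, along with two of the third order mock theta functions. The general theorem is proved in \S\ref{sec:rec}, and it is applied to $(\alpha;q)_\infty$ and $T(\alpha;q)$ in \S\ref{sec:app}.

\section{Linear forms and $q$-series}\label{sec:tools}

We begin with a standard criterion. Here and below, implied constants may depend on $b$ and on all fixed parameters.

\begin{lemma}\label{lem:standard}
Let $\sigma,\tau>0$, and let $A_n,B_n$ be integers with
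\[
|A_n\xi-B_n|=|b|^{-(\sigma+o(1))n^2},\qquad |A_n|\le|b|^{(\tau+o(1))n^2}.
\]
Then $\xi$ is irrational and $\mu(\xi)\le1+\tau/\sigma$.
\end{lemma}

\begin{proof}
The forms $e_n:=A_n\xi-B_n$ are nonzero and tend to $0$, so $\xi$ is irrational. Given $p/r$ with $r$ large, take the least $n$ with $|e_n|\le1/(2r)$. Then $r=|b|^{(\sigma+o(1))n^2}$. If $A_np=B_nr$, then $|A_n||\xi-p/r|=|e_n|$. Otherwise $|A_n||\xi-p/r|\ge1/r-|e_n|\ge|e_n|$. In both cases $|\xi-p/r|\ge r^{-1-\tau/\sigma+o(1)}$.
\end{proof}

For $0<|Q|,|u|,|v|<1$, we use the following case of Fine's series \cite{Fi}:
\[
F(u,v;Q):=\sum_{k\ge0}\frac{u^k}{(v;Q)_k}.
\]
By Euler's identity, $F(u,q;q)=1/(u;q)_\infty$. Put $\kappa:=Q/v$. Comparing coefficients of $u^k$ gives $F(uQ,v;Q)=\kappa(1-u)F(u,v;Q)+1-\kappa$, and so by induction
\begin{equation}\label{eq:shift}
F(uQ^n,v;Q)=\kappa^n(u;Q)_nF(u,v;Q)+(1-\kappa)\sum_{j=0}^{n-1}\kappa^j(uQ^{n-j};Q)_j.
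\end{equation}
For integers $c,K,z\ge0$, define the Pad\'e type remainder
\begin{equation}\label{eq:E}
E(c,K,z):=\sum_{k\ge K}\frac{u^kQ^{ck}}{(v;Q)_k}\prod_{j=K}^{K+z-1}(Q^k-Q^j).
\end{equation}
The terms with $k<K+z$ vanish. For $k\ge K+z$ the product equals
\[
(-1)^zQ^{Kz+\frac{z(z-1)}2}(Q^{k-K-z+1};Q)_z .
\]
The last factor and $(v;Q)_k$ are bounded above and away from zero. Hence the term $k=K+z$ dominates for large $c$, and then
\begin{equation}\label{eq:size}
|E(c,K,z)|=|Q|^{\,cK+cz+Kz+\frac{z^2}2+O(c+K+z)}.
\end{equation}

Now let $v=Q=q$. Splitting off the last or the first factor of the product in \eqref{eq:E}, we find
\begin{equation}\label{eq:rel1}
\begin{split}
E(c,K,z+1)&=E(c+1,K,z)-q^{K+z}E(c,K,z)\\
&=E(c+1,K+1,z)-q^KE(c,K+1,z).
\end{split}
\end{equation}
A shift of the summation index gives
\begin{equation}\label{eq:rel2}
E(c,K+1,z)-E(c+1,K+1,z)=uq^{c+z}E(c,K,z).
\end{equation}
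Subtracting \eqref{eq:rel1} at $c+1$ from \eqref{eq:rel1} at $c$, and using \eqref{eq:rel2}, we also obtain
\begin{equation}\label{eq:rel3}
\begin{split}
E(c+2,K,z)={}&(1+q^{K+z}-uq^{c+z+1})E(c+1,K,z)\\
&-q^{K+z}(1-uq^c)E(c,K,z).
\end{split}
\end{equation}

\section{Euler's function and two mock theta functions}\label{sec:euler}

In this section the parameters of $F$ are, up to sign, powers of $q$. Our first result concerns the generating functions for partitions and for partitions into distinct parts.

\begin{theorem}\label{thm:euler}
For every integer $b$ with $|b|\ge2$ and $q=1/b$, we have
\[
\mu\big((q;q)_\infty\big)\le\frac{41\pi^2}{21\pi^2-30},\qquad
\mu\big((-q;q)_\infty\big)\le\frac{12+3\sqrt2}{7}.
\]
\end{theorem}

The same construction applies to the third order mock theta functions
\[
f(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2},\qquad
\omega(q):=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2}.
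\]
For earlier work on rational approximation to third order mock theta functions, see Matala-aho and V\"a\"an\"anen \cite{MV}.

\begin{theorem}\label{thm:mock}
For the same $q$, we have $\mu(f(q))\le21/8$ and $\mu(\omega(q))\le21/8$.
\end{theorem}

\begin{remark}
Let $p(n,\xi)$ be the number of distinct blocks of $n$ digits in the expansion of $\xi$ in a given integer base. Bugeaud and Kim \cite{BK} proved that $\limsup_n p(n,\xi)/n>1$ whenever $\xi$ is irrational and $\mu(\xi)<2.324\ldots$, the real root of $X(X-1)(X-2)=1$. The bound $7/3$ lies above this threshold, and both bounds in Theorem \ref{thm:euler} lie below it. Their conclusion therefore holds for $\prod_{n\ge1}(1\pm b^{-n})$ in every base.
\end{remark}

We deduce both theorems from one statement, in whose hypotheses $q$ is an indeterminate.

\begin{proposition}\label{prop:gcd}
Let $Q=q^m$, $u=\pm q^a$ and $v=\pm q^{a'}$, with $m,a,a'$ positive integers. Fix $\lambda>0$ and put $z:=\lfloor\lambda n\rfloor$. Suppose that there are monic polynomials $G_n\in\Z[q]$ of degree $(\gamma+o(1))mn^2$ with
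\[
G_n\mid(u;Q)_n,\qquad G_n\,(v;Q)_{n-1}\mid(Q;Q)_z .
\]
Then, at $q=1/b$,
\[
\mu\big(F(u,v;Q)\big)\le\frac{1+2\lambda+\frac12\lambda^2}{\frac12+\lambda+\gamma}.
\]
\end{proposition}

\begin{proof}
Write $R(x):=\prod_{j=n}^{n+z-1}(x-Q^j)=\sum_{i=0}^zr_ix^i$. By \eqref{eq:shift},
\[
E(n,n,z)=A\,F(u,v;Q)+(1-\kappa)B_1-B_2,
\]
where
\begin{gather*}
A:=\sum_{i=0}^zr_i\kappa^{n+i}(u;Q)_{n+i},\qquad
B_2:=\sum_{k=0}^{n-1}\frac{u^kQ^{nk}R(Q^k)}{(v;Q)_k},\\
B_1:=\sum_{i=0}^zr_i\sum_{j=0}^{n+i-1}\kappa^j(uQ^{n+i-j};Q)_j .
\end{gather*}

We claim that $A,B_1,B_2\in G_n\Z[q^{\pm1}]$. This is clear for $A$. For every $k\ge0$, the value $R(Q^k)$ is either zero or, up to a unit, $(Q;Q)_z$ times a Gaussian binomial coefficient. This proves the claim for $B_2$. If $j\ge n+i$, then $(uQ^{n+i-j};Q)_j$ is divisible by $(u;Q)_n$. Thus
\[
B_1\equiv\sum_{i=0}^zr_i\,\Pi(Q^i)\pmod{(u;Q)_n},\qquad
\Pi(X):=\sum_{j=0}^{n+z-1}\kappa^j(uQ^{n-j}X;Q)_j .
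\]
Since $\Pi\in\Z[q^{\pm1}][X]$, the sum $\sum_ir_i\Pi(Q^i)$ is a $\Z[q^{\pm1}]$-linear combination of the values $R(Q^k)$. The claim follows.

Next we bound the degrees in $q$. We have $\deg r_i=m\sum_{j=n+i}^{n+z-1}j$, and the coefficient of $r_i$ in $A$ or $B_1$ has degree at most $m\sum_{j=0}^{n+i-1}j+O(n)$. The $k$th term of $B_2$ has degree $m(nk-\frac12k^2+nz+\frac12z^2)+O(n)$. So all three Laurent polynomials have degree at most $\frac m2(n+z)^2+O(n)$. Consequently there are integers
\[
D_n=\left(\tfrac12(1+\lambda)^2-\gamma+o(1)\right)mn^2
\]
such that, at $q=1/b$, the number $b^{D_n}E(n,n,z)/G_n$ is an integral linear form in $F(u,v;Q)$ and $1$.

At $q=1/b$ we have $|A|\le e^{O(n)}$. The numbers $|\Phi_l(1/b)|$ are bounded above and away from zero, since each is a product of distinct factors $|1-b^{-d}|^{\pm1}$. As $(Q;Q)_z$ has $O(n\log n)$ cyclotomic factors, $|G_n(1/b)|=e^{O(n\log n)}$. By \eqref{eq:size}, Lemma \ref{lem:standard} applies with
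\[
\tau=m\left(\tfrac12(1+\lambda)^2-\gamma\right),\qquad
\sigma=m\left(\tfrac12+\lambda+\gamma\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Put $y:=n/l$. The multiplicity of $\Phi_l$ in $(q;q)_n$ is $\lfloor y\rfloor$. Its multiplicity in $(-q;q)_n$ is $\lfloor2y\rfloor-\lfloor y\rfloor$ for even $l$, and $0$ for odd $l$.

For the first bound take $u=v=Q=q$, $\lambda=3/2$ and
\[
G_n:=\prod_{l\le n}\Phi_l^{\lfloor3y/2\rfloor-\lfloor y\rfloor}
=\pm\frac{(q;q)_z}{(q;q)_n\prod_{n<l\le z}\Phi_l}.
\]
Since $\lfloor3y/2\rfloor\le2\lfloor y\rfloor$ for $y\ge1$, this divides $(q;q)_n$. The second divisibility condition is evident. From $\sum_{l\le x}\varphi(l)\sim3x^2/\pi^2$ we get $\gamma=\frac58-\frac{15}{4\pi^2}$. Proposition \ref{prop:gcd} gives the bound $\frac{41}8\big/\big(\frac{21}8-\frac{15}{4\pi^2}\big)$, as required.

For the second bound take $u=-q$, $v=Q=q$, $\lambda=\sqrt2$ and
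\[
G_n:=\prod_{l\text{ even}}\Phi_l^{\lfloor\sqrt2\,y\rfloor-\lfloor y\rfloor}.
\]
Both divisibility conditions follow from the multiplicities above. The sum of $\varphi(l)$ over the odd divisors $l$ of $j$ is the odd part of $j$. Hence
\begin{equation}\label{eq:parity}
\sum_{l\text{ odd}}\varphi(l)\Big\lfloor\frac nl\Big\rfloor\sim\frac{n^2}3,\qquad
\sum_{l\text{ even}}\varphi(l)\Big\lfloor\frac nl\Big\rfloor\sim\frac{n^2}6.
\end{equation}
Thus $\gamma=1/6$, and the bound is $(2+2\sqrt2)/(\frac23+\sqrt2)=(12+3\sqrt2)/7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mock}]
We use Fine's identities \cite[(26.22), (26.84)]{Fi}
\[
f(q)=2-F(-q,-q;q),\qquad(1-q)\,\omega(q)=F(q,q^3;q^2).
\]
In both cases take $\lambda=2$. For $f$, let $G_n:=\prod_{l\text{ even}}\Phi_l^{\lfloor y\rfloor}$. Since $\lfloor y\rfloor\le\lfloor2y\rfloor-\lfloor y\rfloor$, it divides $(-q;q)_n$. Moreover $G_n(-q;q)_n$ divides $(q;q)_{2n}$.

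For $\omega$, let $G_n:=\prod_{l\text{ odd}}\Phi_l^{\lfloor y\rfloor}$. Only odd $l$ occur in $(q;q^2)_n$, and they do so with multiplicity $\lfloor2y\rfloor-\lfloor y\rfloor$. Their multiplicity in $(q^2;q^2)_{2n}$ is $\lfloor2y\rfloor$. As $(q^3;q^2)_{n-1}$ divides $(q;q^2)_n$, the divisibility conditions hold again.

By \eqref{eq:parity}, $\gamma=1/6$ in both cases, and Proposition \ref{prop:gcd} gives $21/8$.
\end{proof}

\section{Second order recurrences}\label{sec:rec}

Let $\sigma,\tau>0$, and let $\|\cdot\|$ be the maximum norm. An \emph{Ap\'ery system of type $(\sigma,\tau)$} for a real number $\xi$ is a sequence of nonzero column vectors
\[
\be_n=\binom{e_n}{e_n'}=\bA_n\xi-\bB_n,\qquad\bA_n,\bB_n\in\Z^2,
\]
defined for large $n$, such that
\begin{gather}
\|\be_n\|\le|b|^{-(\sigma+o(1))n^2},\qquad\|\bA_n\|\le|b|^{(\tau+o(1))n^2},\label{eq:type}\\
\be_{n+1}=\chi_nM(q^n)\be_n.\label{eq:rec}
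\end{gather}
Here $M=(m_{ij})\in\mathrm{GL}_2(\Q(x))$ is fixed, and the $\chi_n$ are arbitrary nonzero rational numbers. In particular, common factors may already have been removed. The usual bound obtained from such a system is $\mu(\xi)\le1+\tau/\sigma$.

\begin{theorem}\label{thm:never}
If $\xi$ has an Ap\'ery system of type $(\sigma,\tau)$ with $\tau>\sigma$, then
\[
\mu(\xi)<1+\frac\tau\sigma .
\]
\end{theorem}

To measure the gain, we call the system \emph{normalized} if $M$ has polynomial entries and $M(0)=\left(\begin{smallmatrix}0&\varepsilon\\0&1\end{smallmatrix}\right)$ with $\varepsilon\in\{0,1\}$. In that case let $s\ge1$ be the order of $\det M$ at $x=0$. Choose $g>0$ and $g_0\ge0$ so that, for all $j\ge0$, the entries of
\[
M_j(x):=M(q^{j-1}x)\cdots M(qx)M(x)
\]
have degree at most $gj+g_0$.

\begin{theorem}\label{thm:quant}
Suppose that $\xi$ has a normalized Ap\'ery system of type $(\sigma,\tau)$. Let $0<\eta<\delta<1$ with $\tau\eta\le\delta$, and put
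\[
\beta:=\frac{\delta^3+(\delta-\eta)^3}{3s\eta}-\frac{s(\delta-\eta)^3}{6g^2\eta}
+\eta\left(\frac{\sigma\tau}{\sigma+\tau}+\delta\right).
\]
If $\beta<\sigma+\delta-\eta$, then
\begin{equation}\label{eq:quant}
\mu(\xi)\le\frac{\sigma+\tau+2\delta-\eta}{\sigma+\delta-\eta-\beta}.
\end{equation}
\end{theorem}

The proofs require three lemmas.

\begin{lemma}\label{lem:indep}
For any Ap\'ery system, $\xi$ is irrational. The vectors $\bA_n$ and $\bB_n$ satisfy \eqref{eq:rec}, and they are linearly independent for large $n$.
\end{lemma}

\begin{proof}
Since $0\ne\be_n\to0$, the number $\xi$ is irrational. So \eqref{eq:rec} holds for $\bA_n$ and $\bB_n$ separately. Suppose that $u\bA_n=v\bB_n$ for some large $n$ and coprime integers $u,v$. The same relation then holds for all larger $n$. Hence $\be_n\in(v\xi-u)\Z^2$ for these $n$, which contradicts $0\ne\be_n\to0$.
\end{proof}

\begin{lemma}\label{lem:t}
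For a normalized system, there is a unique series $t(x)=\sum_kt_kx^k$ in $x\Q[[x]]$ with
\begin{equation}\label{eq:ric}
m_{21}+m_{22}\,t(x)=t(qx)\big(m_{11}+m_{12}\,t(x)\big).
\end{equation}
It converges near $0$, and it has the following properties.
\begin{enumerate}
\item[(i)] There is an integer $\Lambda\ge1$ with $\Lambda^kb^{\lfloor k^2/(2s)\rfloor}t_k\in\Z$ for all $k$.
\item[(ii)] There is a constant $C$, and for each $j\ge0$ there are polynomials $U_j,V_j$ of degree at most $gj+g_0$ with $V_j(0)=1$, such that the coefficient of $x^k$ in $U_j+V_jt$ has modulus at most $C^{j+k+1}|q|^{sj^2/2}$.
\item[(iii)] For large $n$ we have $e_n'=t(q^n)e_n$. Moreover $t\notin\Q(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m_{11}+m_{12}t$ vanishes at $0$, equation \eqref{eq:ric} determines each $t_k$ from the earlier coefficients. It may be rewritten as
\begin{equation}\label{eq:fix}
t(x)=\frac{m_{11}t(qx)-m_{21}}{m_{22}-m_{12}t(qx)}
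=-\frac{m_{21}}{m_{22}}+\frac{\det M}{m_{22}^2}\sum_{j\ge1}\Big(\frac{m_{12}}{m_{22}}\Big)^{j-1}t(qx)^j .
\end{equation}
On a small disc about $0$, the middle expression defines a contraction of the set of holomorphic functions that vanish at $0$ and are bounded by $1/4$. Hence $t$ converges.

(i) Choose $\Lambda$ so that $M(\Lambda x)$ has integer coefficients, and put $\tilde t_k:=\Lambda^kt_k$. By \eqref{eq:fix}, $\tilde t_k$ is an integral linear combination of $1$ and of products $\prod_iq^{k_i}\tilde t_{k_i}$ with $k_i\ge1$ and $\sum_ik_i\le k-s$. The assertion follows by induction, because
\[
\sum_i\Big(\frac{k_i^2}{2s}+k_i\Big)\le\frac{(k-s)^2}{2s}+k-s\le\frac{k^2}{2s}.
\]

(ii) Put $\psi:=m_{11}+m_{12}t$. Equation \eqref{eq:ric} gives
\begin{equation}\label{eq:eigen}
M(x)\binom1{t(x)}=\psi(x)\binom1{t(qx)},\qquad
\psi(x)\big(m_{22}-m_{12}t(qx)\big)=\det M .
\end{equation}
So $\psi$ vanishes to order $s$ at $0$. Let $(U_j,V_j)$ be the second row of $M_j$. Then $V_j(0)=1$ and
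\[
U_j+V_jt=t(q^jx)\prod_{i=0}^{j-1}\psi(q^ix).
\]
On a fixed small circle, the right side has modulus at most $C_1^{j+1}|q|^{sj(j-1)/2}$ for some constant $C_1$. Cauchy's estimate gives (ii).

(iii) Multiply $\be_n$ and $\bA_n$ by a common scalar so that \eqref{eq:rec} holds with $\chi_n=1$. The operator norm of $M(q^n)$ is $1+O(|q|^n)$, so the rescaled $\bA_n$ are bounded. Since $\|\be_n\|/\|\bA_n\|\to0$, the rescaled $\be_n$ tend to $0$. For these vectors put $\epsilon_n:=e_n'-t(q^n)e_n$. By \eqref{eq:ric},
\[
\epsilon_{n+1}=\big(m_{22}(q^n)-m_{12}(q^n)t(q^{n+1})\big)\epsilon_n=\big(1+O(|q|^n)\big)\epsilon_n .
\]
As $\epsilon_n\to0$, it vanishes for large $n$. If $t$ were in $\Q(x)$, the two coordinates of $\be_n$ would be linearly dependent over $\Q$. This contradicts Lemma \ref{lem:indep}.
\end{proof}

The last lemma is a zero estimate. Let $D$ be the largest degree of an entry of $M$. Given a polynomial $P$ of degree at most $d$, write
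\[
P(x)t(x)=\sum_{k\ge0}\ell_k(P)x^k,\qquad
P^*(x):=\sum_{k=0}^d\ell_k(P)x^k,\qquad
\rho_P:=(-P^*,P).
\]

\begin{lemma}\label{lem:zero}
Consider a normalized system, and let $0\le h<d$. Let $W$ be a set of $h+D+1$ consecutive integers. Let $\bz_n$, $n\in W$, be nonzero vectors satisfying \eqref{eq:rec}. Suppose that $P\in\Q[x]$ has degree at most $d$, and that
\[
\ell_k(P)=0\quad(d<k\le2d-h),\qquad\rho_P(q^n)\bz_n=0\quad(n\in W).
\]
Then $P=0$.
\end{lemma}

\begin{proof}
The series $\mathcal R:=Pt-P^*$ is divisible by $x^{2d-h+1}$. Let $\Delta(x)$ be the determinant with rows $\rho_P(x)$ and $\rho_P(qx)M(x)$. It is a polynomial of degree at most $2d+D$. By \eqref{eq:eigen}, the two rows send $\binom1t$ to $\mathcal R(x)$ and $\psi(x)\mathcal R(qx)$. Hence $x^{2d-h+1}$ divides $\Delta$. If $n$ and $n+1$ lie in $W$, then at $x=q^n$ both rows annihilate $\bz_n$. This gives $h+D$ further zeros of $\Delta$, so $\Delta=0$.

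Suppose that $P\ne0$. Then $P^*/P=t-\mathcal R/P$ lies in $x\Q[[x]]$, and the identity $\Delta=0$ says that it satisfies \eqref{eq:ric}. By uniqueness $t=P^*/P$, contrary to Lemma \ref{lem:t}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $\nu$ exceed the right side of \eqref{eq:quant}, and suppose that $|\xi-p/r|\le r^{-\nu}$ has solutions with $r$ arbitrarily large. Put
\[
w:=\frac{\sigma+\tau+2\delta-\eta}\nu,\qquad
L:=w-\sigma-\delta+\eta=\tau+\delta-(\nu-1)w .
\]
Our assumption on $\nu$ says that
\begin{equation}\label{eq:neg}
L+\beta<0 .
\end{equation}
For a solution $p/r$, define $N>0$ by $r=|b|^{wN^2}$, and set $d:=\lfloor\delta N\rfloor$ and $h:=\lfloor\eta N\rfloor$. Let $\theta:=\tau/(\sigma+\tau)$, and let $W$ consist of the $h+D+1$ consecutive integers starting at $\lfloor(1-\theta\eta)N\rfloor$. By Lemma \ref{lem:indep}, the integer vectors
\[
\bz_n:=p\bA_n-r\bB_n=r\be_n-(r\xi-p)\bA_n
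\]
are nonzero and satisfy \eqref{eq:rec}. We shall construct a nonzero $P$ with the properties in Lemma \ref{lem:zero}. All estimates below are for $N\to\infty$.

Let $Y:=|b|^{C_0N^2}$, where $C_0$ is a large constant. Let $\mathcal L$ be the lattice of polynomials $P=\sum_{a=0}^dp_ax^a$ with
\[
p_a\in\Lambda^{2d}\,b^{\lceil(d-a)^2/s\rceil}\,\Z .
\]
Let $\mathcal S$ be the subset on which $0\le p_a\le Y$ for all $a$. Then
\begin{equation}\label{eq:count0}
\#\mathcal S\ge Y^{d+1}|b|^{-\left(\frac{\delta^3}{3s}+o(1)\right)N^3}.
\end{equation}
We pass to smaller and smaller subsets of $\mathcal S$, making one linear form constant at each step. The difference of two elements of the current subset lies in $\mathcal L$, has coefficients of modulus at most $Y$, and is annihilated by the forms already treated. In what follows, $P$ denotes such a difference. Since $t$ converges, $|\ell_k(P)|\le Ye^{O(k+1)}$.

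\emph{The forms $\ell_{d+i}$.} We treat these in the order $i=1,\dots,d-h$. We have
\[
\frac{(d+i-a)^2}{2s}\le\frac{i^2}s+\frac{(d-a)^2}s .
\]
By Lemma \ref{lem:t}(i), the form $b^{\lceil i^2/s\rceil}\ell_{d+i}$ is therefore integral on $\mathcal L$. Suppose that $\ell_{d+1},\dots,\ell_{d+i-1}$ vanish at $P$. We claim that
\begin{equation}\label{eq:ell}
|\ell_{d+i}(P)|\le Y|b|^{-\frac{si^2}{2g^2}+O(N)}.
\end{equation}
This is trivial if $i\le g_0$. Otherwise take the largest $j$ with $gj+g_0<i$. Then $\deg(PU_j)<d+i$, $\deg V_j<i$ and $V_j(0)=1$. So the coefficient of $x^{d+i}$ in $P(U_j+V_jt)$ is exactly $\ell_{d+i}(P)$, and \eqref{eq:ell} follows from Lemma \ref{lem:t}(ii).

For $C_0$ large enough, $\ell_{d+i}$ thus takes at most $Y|b|^{i^2(1/s-s/(2g^2))+O(N)}$ values on the current subset. We keep a largest level set. These $d-h$ steps divide the cardinality by at most
\begin{equation}\label{eq:count1}
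Y^{d-h}|b|^{\left(\frac{(\delta-\eta)^3}3\left(\frac1s-\frac s{2g^2}\right)+o(1)\right)N^3}.
\end{equation}

\emph{The forms $\phi_n(P):=b^{dn}\rho_P(q^n)\bz_n$, $n\in W$.} By Lemma \ref{lem:t}(i), $P^*\in\Z[x]$ for $P\in\mathcal L$. So $\phi_n$ is integral on $\mathcal L$. By Lemma \ref{lem:t}(iii),
\[
\rho_P(q^n)\bz_n=re_n\mathcal R(q^n)-(r\xi-p)\rho_P(q^n)\bA_n,\qquad\mathcal R=Pt-P^*.
\]
The forms $\ell_{d+1},\dots,\ell_{2d-h}$ now vanish at $P$. Hence
\[
|\mathcal R(q^n)|\le Y|b|^{-(2d-h)n+O(N)},\qquad\|\rho_P(q^n)\|\le Ye^{O(N)}.
\]
Together with \eqref{eq:type}, this gives
\[
|\phi_n(P)|\le Y|b|^{(J(n/N)+o(1))N^2}
\]
uniformly for $n\in W$, where
\[
J(y):=\max\big\{w-\sigma y^2-(\delta-\eta)y,\ \ \tau y^2+\delta y-(\nu-1)w\big\}.
\]
For $y>0$ the first entry decreases and the second increases, and both equal $L$ at $y=1$. Using $\tau\eta\le\delta$, we find for $0\le u\le\eta$ that
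\[
J(1-u)\le L+2(\sigma+\delta)u,\qquad J(1+u)\le L+2(\tau+\delta)u .
\]
Since $\sigma\theta^2+\tau(1-\theta)^2=\sigma\tau/(\sigma+\tau)$, it follows that
\[
\int_{1-\theta\eta}^{1+(1-\theta)\eta}J(y)\,dy\le\eta L+\eta^2\Big(\frac{\sigma\tau}{\sigma+\tau}+\delta\Big).
\]
So, again for $C_0$ large, making all the $\phi_n$ constant divides the cardinality by at most
\begin{equation}\label{eq:count2}
Y^{h+D+1}|b|^{\left(\eta L+\eta^2\left(\frac{\sigma\tau}{\sigma+\tau}+\delta\right)+o(1)\right)N^3}.
\end{equation}

We now divide \eqref{eq:count0} by \eqref{eq:count1} and \eqref{eq:count2}. The remaining power of $Y$ is $Y^{-D}=|b|^{-O(N^2)}$. The final subset therefore has at least
\[
|b|^{(-\eta(L+\beta)+o(1))N^3}
\]
elements. By \eqref{eq:neg}, it has two distinct elements when $r$ is large. Their difference contradicts Lemma \ref{lem:zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:never}]
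We first normalize the system. We may multiply $M$ by any nonzero rational function. For $X\in\mathrm{GL}_2(\Q(x))$, we may also replace $\be_n$ by $X(q^n)\be_n$ and clear denominators. This replaces $M$ by $X(qx)M(x)X(x)^{-1}$, and it changes the bounds \eqref{eq:type} only by factors $e^{O(n)}$.

By Lemma \ref{lem:indep}, $e_n\ne0$ for large $n$. If $m_{12}$ were zero, these $e_n$ would be rational multiples of one another. They would then be integral multiples of a fixed number $v\xi-u$, which is impossible as $e_n\to0$. So we may use $X=\left(\begin{smallmatrix}1&0\\m_{11}&m_{12}\end{smallmatrix}\right)$, and assume that $M=\left(\begin{smallmatrix}0&1\\a&c\end{smallmatrix}\right)$ with $a,c\in\Q(x)$ and $a\ne0$.

Suppose that $\ord_0a\le2\ord_0c$, where $c=0$ is allowed. Put $\zeta_n:=|q|^{n\ord_0(a)/2}$. The matrices
\[
\zeta_n^{-1}\diag(1,\zeta_{n+1})^{-1}M(q^n)\diag(1,\zeta_n)
\]
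are bounded and have bounded inverses. Hence $\|\be_n\|/\|\bA_n\|\ge e^{-O(n)}$, contrary to \eqref{eq:type} and $\|\bA_n\|\ge1$. Therefore $c\ne0$ and $\ord_0a>2\ord_0c$.

Now use $X=\diag(1,1/c(x/q))$, and divide the resulting matrix by $c(x/q)$. We obtain $\left(\begin{smallmatrix}0&1\\a_1&1\end{smallmatrix}\right)$, where $a_1(x)=a(x)/(c(x)c(x/q))$ vanishes at $0$. Multiplying by a denominator of $a_1$ with constant term $1$ gives a normalized system of the same type. We may take $g=D$ and $g_0=0$.

Apply Theorem \ref{thm:quant} with $\eta=\vartheta\delta$, where $0<\vartheta<\min(1,1/\tau)$ is fixed and $\delta\to0$. The bound becomes
\[
\frac{\sigma+\tau+(2-\vartheta)\delta}{\sigma+\left(1-\vartheta-\frac{\vartheta\sigma\tau}{\sigma+\tau}\right)\delta+O(\delta^2)} .
\]
Since $(\sigma+\tau)/\sigma>2$, this is less than $(\sigma+\tau)/\sigma$ if first $\vartheta$ and then $\delta$ is small enough.
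\end{proof}

\section{The $q$-exponential and partial theta functions}\label{sec:app}

We now return to the two series of the introduction, with $q=1/b$ and $\alpha$ any nonzero rational number.

\begin{theorem}\label{thm:exp}
If $\alpha\ne q^{-j}$ for all integers $j\ge0$, then $\mu\big((\alpha;q)_\infty\big)<2.329$.
\end{theorem}

\begin{theorem}\label{thm:theta}
We have $\mu\big(T(\alpha;q)\big)<2.616$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Choose $j\ge0$ so that $u:=\alpha q^j$ has $|u|<1$. It suffices to treat $\xi:=F(u,q;q)=1/(u;q)_\infty$. We use \eqref{eq:E} with $v=Q=q$. For $n\ge1$, put $x:=q^n$ and
\begin{gather*}
E_i:=E(n+i,n,n-1),\qquad E_i':=E(n+i,n+1,n-1),\\
E_i'':=E(n+i,n+1,n).
\end{gather*}
Let $\bh_n:=\binom{E_0}{E_1}$, so that $\bh_{n+1}=\binom{E_1''}{E_2''}$. Relations \eqref{eq:rel1} and \eqref{eq:rel2} read
\begin{gather*}
E_1'-xE_0'=E_1-q^{-1}x^2E_0,\qquad E_i''=E_{i+1}'-x^2E_i',\\
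E_i'-E_{i+1}'=uq^{i-1}x^2E_i .
\end{gather*}
From them we find $E_i''=(1-x^2)E_i'-uq^{i-1}x^2E_i$ and
\[
(1-x)E_0'=E_1+q^{-1}x^2(u-1)E_0,\qquad(1-x)E_1'=E_1+q^{-1}x^2(ux-1)E_0 .
\]
This expresses $E_0''$ and $E_1''$ in terms of $E_0$ and $E_1$, and \eqref{eq:rel3} then gives $E_2''$. The result is $\bh_{n+1}=M(q^n)\bh_n$, where
\[
M(x):=\begin{pmatrix}0&1\\qx^2(ux-1)&1+(1-u)qx^2\end{pmatrix}
\begin{pmatrix}q^{-1}x^2(ux-x-1)&1+x\\q^{-1}x^2(1+x)(ux-1)&1+x-ux^2\end{pmatrix}.
\]
We have
\[
M(0)=\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad
\det M=u^2x^7(ux-1),\qquad\deg m_{ij}\le4+2(i-j).
\]
So $s=7$. The terms $2(i-j)$ telescope in matrix products, so we may take $g=4$ and $g_0=2$.

By \eqref{eq:shift}, the coordinates of $\bh_1$ lie in $\Q+\Q\xi$. Also $\bh_n=M(q^{n-1})\cdots M(q)\bh_1$. The entries of this product are bounded. Each is a sum of products $\prod_{k=1}^{n-1}m_{i_{k+1}i_k}(q^k)$, and partial summation gives
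\[
\sum_{k=1}^{n-1}k\big(4+2(i_{k+1}-i_k)\big)=2n^2+O(n).
\]
Hence the entries have a common denominator of size $|b|^{2n^2+O(n)}$. By \eqref{eq:size}, $\|\bh_n\|=|b|^{-7n^2/2+O(n)}$. Clearing denominators, we obtain a normalized Ap\'ery system with $\sigma=3/2$ and $\tau=2$.

In Theorem \ref{thm:quant}, take $\delta=0.06$ and $\eta=0.002$. Then
\[
\beta=0.0097883\ldots-0.0071134\ldots+0.0018342\ldots<0.00451,
\]
and so $\mu(\xi)\le3.618/1.55349<2.329$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
We start from the classical linear forms (compare \cite{Zu2})
\[
H(c,z):=\sum_{k\ge0}w_k,\qquad
w_k:=\alpha^kq^{\frac{k(k-1)}2+ck}\prod_{j=0}^{z-1}(q^k-q^j).
\]
Clearly $H(c,z+1)=H(c+1,z)-q^zH(c,z)$. Put $y:=\alpha q^{c+z+1}$. We have $(1-q^z)w_0=0$ and
\[
(q^{k+1}-q^z)w_{k+1}=y\,(q^{2k}-q^{k-1})w_k .
\]
Summing over $k\ge0$ gives
\[
yH(c+2,z)=(1+y/q)H(c+1,z)-q^zH(c,z).
\]
Define
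\[
\bh(c,z):=\alpha^{c+z}q^{\frac{(c+z)(c+z+1)}2}\binom{H(c,z)}{H(c+1,z)},\qquad
Z:=\begin{pmatrix}0&y\\-q^z&1+y/q\end{pmatrix}.
\]
The two relations become
\[
\bh(c+1,z)=Z\,\bh(c,z),\qquad\bh(c,z+1)=(Z-yq^zI)\,\bh(c,z).
\]
Here $\det Z=yq^z$ and $\det(Z-yq^zI)=y^2q^{z-1}(q^{z+1}-1)$.

Let $\bh_n:=\bh(2n,3n)$ and $x:=q^n$. We pass from $\bh_n$ to $\bh_{n+1}$ by two steps of the first kind and three of the second. In each step, $y$ is a constant multiple of $x^5$ and $q^z$ is a constant multiple of $x^3$. Thus $\bh_{n+1}=M(q^n)\bh_n$ for a polynomial matrix $M$ with $M(0)=\diag(0,1)$. Its determinant has order $s=2\cdot8+3\cdot13=55$ at $0$, and its entries have degree at most $g:=2\cdot5+3\cdot8=34$.

With $\xi:=T(\alpha;q)$, the coordinates of $\bh_0$ are $\xi$ and $(\xi-1)/\alpha$, and $\bh_n=M_n(1)\bh_0$. The entries of $M_n(1)$ are bounded and have a common denominator of size $|b|^{17n^2+O(n)}$. For large $c$, the first nonzero term $w_z$ dominates $H(c,z)$, so $|H(c,z)|=|q|^{z^2+cz+O(c+z)}$. Hence $\|\bh_n\|=|b|^{-55n^2/2+O(n)}$. We obtain a normalized Ap\'ery system with $\sigma=21/2$ and $\tau=17$.

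In Theorem \ref{thm:quant}, take $\delta=0.2$ and $\eta=0.002$. Then
\[
\beta=0.047764\ldots-0.030776\ldots+0.013381\ldots<0.0304,
\]
and so $\mu(\xi)\le27.898/10.6676<2.616$.
\end{proof}

\begin{remark}
We know of no recurrence for the polynomials produced by the box principle, so we cannot apply Theorem \ref{thm:never} a second time. Whether the exponents in \eqref{eq:table} equal $2$ remains open.
\end{remark}

\end{document}
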